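# A short proof of stability for compressible non-resistive MHD near a Diophantine field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiu, Liu and Xie proved that a constant Diophantine magnetic field is asymptotically stable for the isentropic compressible viscous MHD equations without resistivity, for small data in $H^m(\mathbb T^n)$ with $m>3r+3$. We give a short proof, including the construction of the solution. It uses one modified $L^2$ energy and the plain $H^m$ energy. The same argument lowers the threshold to $m>r+1+n/2$.

## 1. The result

On the torus $\mathbb T^n$, $n\ge2$, consider a fluid with density $\rho$, velocity $u$ and magnetic field $b+B$, where $b\in\mathbb R^n$ is constant:

$$
\begin{aligned}
&\rho_t+\operatorname{div}(\rho u)=0,\\
&\rho(u_t+u\cdot\nabla u)-Lu+\nabla P(\rho)=(b+B)\cdot\nabla B-\nabla(b\cdot B)-\kappa\nabla|B|^2,\\
&B_t+u\cdot\nabla B=(b+B)\cdot\nabla u-(b+B)\operatorname{div}u,\qquad \operatorname{div}B=0.
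\end{aligned}\tag{1}
$$

Here $L=\mu\Delta+\lambda\nabla\operatorname{div}$ with $\nu:=\min(\mu,\mu+\lambda)>0$. The pressure $P$ is smooth, and $P'(\bar\rho)=1$ at a reference density $\bar\rho>0$. The constant $\kappa\in\mathbb R$ is arbitrary. This covers both the physical value $\kappa=\frac12$ and the value $\kappa=1$ printed in the perturbation system of [JLX]. We assume that, for some $c_*>0$ and $r\ge n-1$,

$$
|b\cdot k|\ge c_*|k|^{-r}\qquad\text{for all }k\in\mathbb Z^n\setminus\{0\}.\tag{2}
$$

Write $U=(\rho-\bar\rho,B,u)$.

**Theorem.** *Let $m>r+1+n/2$ be real. There are $\varepsilon,C>0$ with the following property. Suppose that $\|U_0\|_{H^m}\le\varepsilon$ and that the initial data satisfy*

$$
\operatorname{div}B=0,\qquad \int(\rho-\bar\rho)=0,\qquad\int B=0,\qquad\int\rho u=0.\tag{3}
$$

*Then (1) has a unique global solution $U\in C([0,\infty);H^m)$. For all $t\ge0$ and $0\le\alpha\le m$,*

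$$
\|U(t)\|_{H^\alpha}^2+\int_t^\infty\|u\|_{H^{\alpha+1}}^2\,d\tau\le C\|U_0\|_{H^m}^2\,(1+t)^{-\frac{m-\alpha}{r+1}}.\tag{4}
$$

This contains [JLX, Theorem 1.1], which gives the same decay rate for $\|U(t)\|_{H^\alpha}$ when $r>n-1$, $m>3r+3$ and $r+1\le\alpha\le m$. The viscosity condition is printed there as $\lambda>0$, $\lambda+\mu>0$, but $\mu>0$ is used throughout that paper. We do not need $\lambda>0$.

### Previous results

Chen, Zhang and Zhou [CZZ] introduced condition (2) in the stability problem for incompressible MHD. Wu and Zhai [WZ] treated (1) for $n=3$ and $m\ge4r+7$. The best result for (1) under (2) that I know is that of Jiu, Liu and Xie [JLX]. Both proofs split $u$ into solenoidal and gradient parts. They then combine three families of higher-order estimates: for the energy, for cross terms, and for two auxiliary unknowns of effective-flux type. The proof in [JLX] adds a time-dependent frequency splitting.

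Three later papers on neighbouring systems are closest in method.

- Qiao, Wu, Xu and Zhai [QWXZ] treat ideal compressible MHD with velocity damping on $\mathbb T^3$, for $m>3r+3$. They avoid the effective flux by adding two cross terms to the $H^{r+1}$ energy. They also use the orthogonality in Step 1 below.
- Qiao, Sun, Wu and Xu [QSWX] treat the viscous non-isentropic system without heat conduction on $\mathbb T^3$, again with $m>3r+3$. A higher-order pairing of $u$ with the total linear force appears in their estimate of $u_t$.
- Bie, Fang and Zhou [BFZ] treat the incompressible non-resistive system by kernel estimates. They reach integers $m>2r+3+n/2$ and all $0\le\alpha\le m$. They observe that only $\nabla u$, and not $\nabla B$, needs to lie in $L^1_tL^\infty_x$.

### What is new

1. **Decay is proved at the $L^2$ level, with one cross term.** The single inequality (10) lets the dissipation absorb all nonlinear terms. This part needs no commutator or fractional product estimate. There is no splitting of the velocity, no auxiliary system, no kernel estimate and no frequency splitting. The only higher-order estimate in the proof is the plain $H^m$ energy estimate.
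2. **No local existence theorem is needed.** All our functionals are quadratic, so the argument applies directly to the Galerkin ODE.
3. **The conclusion is stronger.** Almost every $b$ satisfies (2) for every $r>n-1$. For such $b$, the required regularity drops from $m>3n$ to $m>3n/2$.

Cross terms in the energy go back to Matsumura and Nishida [MN]. Coupling the decay of a low norm to a bound on a high norm is the two-tier method of Guo and Tice [GT].

## 2. Notation and calculus

Rescale $x$ and $t$ by a common factor, divide $\rho$ and $P$ by $\bar\rho$, and divide $b$ and $B$ by $\sqrt{\bar\rho}$. This multiplies $L$ by a positive constant and preserves the hypotheses. So we may take $\bar\rho=1$ and $\mathbb T^n=(\mathbb R/2\pi\mathbb Z)^n$, with measure of total mass one.

Let $\langle k\rangle=(1+|k|^2)^{1/2}$, and let $(f,g)_s=\sum_k\langle k\rangle^{2s}\hat f(k)\cdot\overline{\hat g(k)}$, with norm $\|\cdot\|_s$. Constants depend only on $m$ and the parameters in (1) and (2). Fix $\sigma$ with

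$$
n/2<\sigma<m-r-1 .
$$

Since $r\ge1$, we have $m>n/2+2$, so $H^m\subset C^2$.

Besides Sobolev embedding and interpolation between the norms $\|\cdot\|_s$, we quote only Moser's composition estimate. It states that if $s\ge0$, $\Phi$ is smooth near $\{|z|\le\frac12\}$, $\Phi(0)=0$ and $|f|\le\frac12$, then $\|\Phi(f)\|_s\le C_{\Phi,s}\|f\|_s$. See [T, Lemma A.9]; the periodic case follows by a partition of unity.

We also need elementary versions of the estimates in [KP, FMRR]. Put

$$
M(f,g)=\|f\|_\sigma\|g\|_m+\|f\|_m\|g\|_\sigma .
$$

Let $J_R$ be the Fourier multiplier with symbol $w(k)=\min(\langle k\rangle^m,R)$, where $1\le R\le\infty$. Finite $R$ is used only to prove continuity in time.

**Lemma.** *For $f,g\in H^m$ and $u\in H^{m+1}$, uniformly in $R$,*

$$
\|fg\|_m+\|f\nabla g\|_{m-1}\lesssim M(f,g),\qquad
|(J_R(u\cdot\nabla f),J_Rf)_0|\lesssim M(f,\nabla u)\,\|f\|_m .
$$

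*Proof.* Let $k=j+l$. By the mean value theorem, $|w(k)-w(l)|\lesssim|j|(\langle j\rangle+\langle l\rangle)^{m-1}$. Hence

$$
\langle k\rangle^m+\langle k\rangle^{m-1}|l|\lesssim\langle j\rangle^m+\langle l\rangle^m,\qquad
|w(k)-w(l)|\,|l|\lesssim|j|\big(\langle j\rangle^m+\langle l\rangle^m\big).
$$

Apply Young's inequality $\ell^1*\ell^2\subset\ell^2$ and the bound $\|\hat f\|_{\ell^1}\lesssim\|f\|_\sigma$. This gives the first claim, and also

$$
\|J_R(u\cdot\nabla f)-u\cdot\nabla J_Rf\|_0\lesssim M(f,\nabla u).
$$

Finally, $(u\cdot\nabla J_Rf,J_Rf)_0=-\frac12\int|J_Rf|^2\operatorname{div}u$, and $\|\operatorname{div}u\|_{L^\infty}\lesssim\|\nabla u\|_\sigma$. ∎

## 3. The Galerkin system

Put $a=\rho-1$ and $V=(a,B)$, so that $U=(V,u)$. Define

$$
F=b\cdot\nabla B-\nabla(a+b\cdot B),\qquad Au=(-\operatorname{div}u,\ b\cdot\nabla u-b\operatorname{div}u).
$$

Thus $F$ is the total linear force on the fluid. Integration by parts gives $(Au,V)_s=-(F,u)_s$. System (1) reads

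$$
V_t=Au+S,\qquad u_t=Lu+F+G,\tag{5}
$$

where

$$
\begin{aligned}
S&=-u\cdot\nabla V-V\operatorname{div}u+(0,B\cdot\nabla u),\\
G&=-u\cdot\nabla u-\frac a\rho(Lu+F)+\frac1\rho\operatorname{div}Q,\\
Q&=B\otimes B-\big(\kappa|B|^2+P(1+a)-P(1)-a\big)I .
\end{aligned}
$$

Since $P'(1)=1$, $Q$ is a smooth function of $V$ with $|Q|\lesssim|V|^2$ for $|V|\le\frac12$. Since $\operatorname{div}B=0$, we also have

$$
S=\sum_j\partial_j\big(-u_ja,\ B_ju-u_jB\big).\tag{6}
$$

Let $\Pi$ be the projection onto the frequencies $|k|\le N$. We study

$$
V_t=Au+\Pi S,\qquad u_t=Lu+F+\Pi G\tag{7}
$$

for real $U=\Pi U$ with $\int V=0$, $\operatorname{div}B=0$ and $\rho>0$. By (6) and the formula for $A$, the term $Au+\Pi S$ has mean zero and its magnetic component is divergence free. So (7) is a smooth ODE on an open subset of a finite-dimensional space.

This ODE also conserves momentum. Indeed, $\rho$ and $u$ lie in the range of $\Pi$, so $\Pi$ drops out of $\int\rho_tu$ and $\int\rho u_t$:

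$$
\frac d{dt}\int\rho u=\int\big(-u\operatorname{div}(\rho u)+\rho(Lu+F+G)\big)=\int\big(Lu+F+\operatorname{div}(Q-\rho u\otimes u)\big)=0 .
$$

Thus (7) preserves all the constraints (3).

## 4. The a priori estimate

**Proposition.** *There are $\delta_0\in(0,1)$ and $K\ge1$, independent of $N$ and $T$, with the following property. Let $U$ solve (7) on $[0,T]$ and satisfy (3). Suppose that*

$$
\delta:=\Big(\sup_{[0,T]}\|U\|_m^2+\int_0^T\|u\|_{m+1}^2\,dt\Big)^{1/2}\le\delta_0 .
$$

*Then $\delta\le K\|U(0)\|_m$, and for $0\le t\le T$ and $0\le\alpha\le m$,*

$$
\|U(t)\|_\alpha^2+\int_t^T\|u\|_{\alpha+1}^2\,d\tau\le K\delta^2(1+t)^{-\frac{m-\alpha}{r+1}}.\tag{8}
$$

*Proof.* We may assume $\delta>0$. Take $\delta_0$ so small that $\|U\|_m\le\delta_0$ implies $|U|\le\frac12$.

By (3), $|\int u|=|\int au|\le\frac12\|u\|_0$. Poincaré's inequality then gives $\|u\|_0\lesssim\|\nabla u\|_0$. Also $-(Lu,u)_s\ge\nu\|\nabla u\|_s^2$. Pairing (7) with $U$, the terms $Au$ and $F$ cancel and $\Pi$ drops out, so

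$$
\frac12\frac d{dt}\|U\|_s^2+c\|u\|_{s+1}^2\le(S,V)_s+(G,u)_s,\qquad s\in\{0,m\}.\tag{9}
$$

**Step 1: the force controls $V$.** We have $\hat F=i(b\cdot k)\hat B-ik(\hat a+b\cdot\hat B)$. The two terms are orthogonal because $k\cdot\hat B=0$. So for $k\ne0$, by (2),

$$
|\hat F|^2=|b\cdot k|^2|\hat B|^2+|k|^2|\hat a+b\cdot\hat B|^2\gtrsim|k|^{-2r}|\hat V|^2 .
$$

Put $D=\|u\|_1+\|F\|_{-1}$. Since $\hat V(0)=0$, we obtain $\|U\|_{-r-1}\lesssim D$. The embedding $H^{n/4}\subset L^4$ and Cauchy–Schwarz now give the key inequality

$$
\|V\|_{L^4}^2\lesssim\|V\|_{n/4}^2\le\|V\|_{r+1+n/2}\,\|V\|_{-r-1}\lesssim\delta D.\tag{10}
$$

**Step 2: a Lyapunov functional.** By duality with $H^1$, we have $\|fg\|_{-1}\lesssim\|f\|_{C^1}\|g\|_{-1}$. We use this for $G$. For $S$, we integrate the transport term by parts. With (10), this gives

$$
\|G\|_{-1}\lesssim\delta D+\|Q\|_0\lesssim\delta D,\qquad
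|(S,V)_0|\lesssim\|\nabla u\|_0\|V\|_{L^4}^2\lesssim\delta D^2 .
$$

Hence (9) with $s=0$ yields

$$
\frac d{dt}\|U\|_0^2\le-c\|u\|_1^2+C\delta D^2 .
$$

By (6) and (7), $\|F_t\|_{-2}\lesssim\|V_t\|_{-1}\lesssim\|u\|_0$. Therefore $|(u,F_t)_{-1}|\le\|u\|_0\|F_t\|_{-2}\lesssim\|u\|_0^2$, and

$$
\begin{aligned}
\frac d{dt}(u,F)_{-1}&=\|F\|_{-1}^2+(Lu+G,F)_{-1}+(u,F_t)_{-1}\\
&\ge\tfrac12\|F\|_{-1}^2-C\|u\|_1^2-C\delta D^2 .
\end{aligned}
$$

Define

$$
E=\|U\|_0^2-\eta\,(u,F)_{-1},
$$

and note that $|(u,F)_{-1}|\lesssim\|U\|_0^2$. Fixing first $\eta>0$ small and then $\delta_0$ small, we get

$$
\tfrac12\|U\|_0^2\le E\le2\|U\|_0^2,\qquad E'\le-cD^2.\tag{11}
$$

**Step 3: decay.** Let $p=m/(r+1)$. By interpolation and Step 1,

$$
\|U\|_0^{1+1/p}\le\|U\|_{-r-1}\|U\|_m^{1/p}\lesssim D\,\delta^{1/p}.
$$

So $y=E/\delta^2$ satisfies $y'\le-cy^{1+1/p}$ and $y(0)\le2$. It follows that $y\lesssim(1+t)^{-p}$. Integrating (11) over $[t,T]$ gives

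$$
\|U(t)\|_0^2+\int_t^T\|u\|_1^2\,d\tau\lesssim E(t)\lesssim\delta^2(1+t)^{-p}.
$$

This is (8) for $\alpha=0$. For $\alpha=m$, (8) holds by the definition of $\delta$. Interpolation, with Hölder's inequality in time for the integral, gives (8) for every $\alpha\in[0,m]$.

Now take $\alpha=\sigma$. The exponent $q=(m-\sigma)/(r+1)$ in (8) exceeds $1$. Consequently

$$
\int_0^T\|U\|_\sigma^2\,dt\lesssim\delta^2,\qquad
\int_0^T\|u\|_{\sigma+1}\,dt\lesssim\sum_{j\ge0}2^{j/2}\cdot\delta\,2^{-jq/2}\lesssim\delta.\tag{12}
$$

For the second bound we applied Cauchy–Schwarz on each interval $2^j\le1+t\le2^{j+1}$ and used the integral term of (8).

**Step 4: the $H^m$ energy.** By the Lemma,

$$
|(S,V)_m|\lesssim\delta\,M(V,\nabla u)\lesssim\delta\|U\|_\sigma\|u\|_{m+1}+\delta^2\|u\|_{\sigma+1}.
$$

The term $G$ is a finite sum of terms $\Phi(U)\,\partial U$ and $\Phi(U)\,\partial^2u$, with $\Phi$ smooth and $\Phi(0)=0$. By the Lemma and Moser's estimate,

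$$
\|G\|_{m-1}\lesssim M(U,U)+M(U,\nabla u)\lesssim\delta\big(\|U\|_\sigma+\|u\|_{m+1}\big).
$$

Since $|(G,u)_m|\le\|G\|_{m-1}\|u\|_{m+1}$, we conclude that

$$
|(S,V)_m|+|(G,u)_m|\lesssim\delta\|U\|_\sigma^2+\delta\|u\|_{m+1}^2+\delta^2\|u\|_{\sigma+1}.\tag{13}
$$

By (12) and the definition of $\delta$, the integral of the right side over $[0,T]$ is $O(\delta^3)$. Integrating (9) with $s=m$ therefore gives

$$
\delta^2\le C\|U(0)\|_m^2+C\delta^3 .
$$

For small $\delta_0$ the last term is absorbed. ∎

## 5. Proof of the Theorem

**Existence and decay.** Solve (7) with initial data

$$
U^N(0)=(\Pi V_0,\ \Pi u_0-c_N),\qquad c_N=\int(\Pi\rho_0)(\Pi u_0).
$$

These data satisfy (3). For $\varepsilon\le1$ we have $|c_N|\le2\|u_0\|_0$, so $\|U^N(0)\|_m\le3\|U_0\|_m$. Also $c_N\to\int\rho_0u_0=0$, so $U^N(0)\to U_0$ in $H^m$.

Choose $\varepsilon$ with $3K\varepsilon<\delta_0$. The quantity $\delta=\delta(T)$ is continuous in $T$ and starts below $\delta_0$. By the Proposition it can never equal $\delta_0$. So $U^N$ stays in a compact subset of the domain of the ODE and is global. It satisfies (8) for all $T$, with $\delta\le3K\|U_0\|_m$.

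Thus $U^N$ is bounded in $L^\infty_tH^m$, and by (7), $\partial_tU^N$ is bounded in $L^\infty_tL^2$. By Arzelà–Ascoli and interpolation, a subsequence converges to some $U$ in $C([0,T];H^s)$ for all $T$ and all $s<m$. In particular it converges in $C([0,T];C^2)$, so we may pass to the limit in the time-integrated form of (7). The limit is a classical solution of (5) with $\operatorname{div}B=0$ and $U(0)=U_0$. Fatou's lemma turns (8) into (4).

**Continuity in $H^m$.** The solution is bounded in $H^m$ and continuous in $L^2$, hence weakly continuous in $H^m$. It remains to show that $\|U(t)\|_m$ is continuous.

For $R<\infty$ the operator $J_R$ is bounded on $L^2$, so

$$
\frac12\frac d{dt}\|J_RU\|_0^2=(J_RLu,J_Ru)_0+(J_RS,J_RV)_0+(J_RG,J_Ru)_0 .
$$

The Lemma is uniform in $R$, so the proof of (13) applies to the last two terms for almost every $t$. The right side is therefore $O(1+\|u\|_{m+1}^2)$, uniformly in $R$. Integrating and letting $R\to\infty$ gives

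$$
\big|\,\|U(t_2)\|_m^2-\|U(t_1)\|_m^2\,\big|\lesssim\int_{t_1}^{t_2}\big(1+\|u\|_{m+1}^2\big)\,dt .
$$

The integrand is locally integrable by (4). Hence $U\in C([0,\infty);H^m)$.

**Uniqueness.** Let $U$ and $\tilde U$ be solutions in $C([0,T];H^m)\subset C([0,T];C^2)$ with the same data. By the continuity equation, both densities are bounded away from zero and $\rho_t$ is bounded. Write $Z=U-\tilde U=(W,v)$, where $v=u-\tilde u$.

The velocity equation has the form $u_t=\rho^{-1}Lu+\sum_j\Psi_j(U)\partial_jU$, with $\Psi_j$ smooth for $\rho>0$. Subtracting the equations gives

$$
\rho v_t=Lv+\sum_j\rho\Psi_j(U)\partial_jZ+O(|Z|),\qquad W_t+u\cdot\nabla W=O(|Z|+|\nabla v|),
$$

where constants now depend on the two solutions. Test with $v$ and $W$, and integrate by parts in the terms containing $\partial_jZ$ and $\nabla W$. This gives

$$
\frac12\frac d{dt}\int\big(\rho|v|^2+|W|^2\big)+\nu\|\nabla v\|_0^2\le C\|Z\|_0\big(\|Z\|_0+\|\nabla v\|_0\big).
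$$

Young's and Gronwall's inequalities give $Z=0$. ∎

## References

[BFZ] Q. Bie, H. Fang, Y. Zhou, *Global stability and asymptotic behavior for the incompressible MHD equations without viscosity or magnetic diffusion*, arXiv:2510.24338.

[CZZ] W. Chen, Z. Zhang, J. Zhou, *Global well-posedness for the 3-D MHD equations with partial diffusion in the periodic domain*, Sci. China Math. 65 (2022), 309–318.

[FMRR] C. Fefferman, D. McCormick, J. Robinson, J. Rodrigo, *Higher order commutator estimates and local existence for the non-resistive MHD equations and related models*, J. Funct. Anal. 267 (2014), 1035–1056.

[GT] Y. Guo, I. Tice, *Almost exponential decay of periodic viscous surface waves without surface tension*, Arch. Ration. Mech. Anal. 207 (2013), 459–531.

[JLX] Q. Jiu, J. Liu, Y. Xie, *Asymptotic stability for $n$-dimensional isentropic compressible MHD equations without magnetic diffusion*, arXiv:2402.09661.

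[KP] T. Kato, G. Ponce, *Commutator estimates and the Euler and Navier–Stokes equations*, Comm. Pure Appl. Math. 41 (1988), 891–907.

[MN] A. Matsumura, T. Nishida, *The initial value problem for the equations of motion of viscous and heat-conductive gases*, J. Math. Kyoto Univ. 20 (1980), 67–104.

[QSWX] L. Qiao, J. Sun, J. Wu, F. Xu, *Stabilization by a background magnetic field: global well-posedness of the full compressible viscous non-resistive MHD system without heat-conductivity*, arXiv:2609.01488.

[QWXZ] L. Qiao, J. Wu, F. Xu, X. Zhai, *Stabilization by a background magnetic field: global well-posedness of the compressible isentropic ideal MHD equations with velocity damping*, arXiv:2605.04462.

[T] T. Tao, *Nonlinear Dispersive Equations: Local and Global Analysis*, CBMS Regional Conference Series in Mathematics 106, AMS, 2006.

[WZ] J. Wu, X. Zhai, *Global small solutions to the 3D compressible viscous non-resistive MHD system*, Math. Models Methods Appl. Sci. 33 (2023), 2629–2656.
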